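# Short proofs of the Bors–Wang theorems on complete mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bors and Wang determined the permutation groups generated by the complete mappings and by the orthomorphisms of a finite field. They also proved results on these groups, and on the parities of complete mappings, for general finite groups. We give short, computer-free proofs of all their main theorems. The key step is one construction that gives every noncyclic 2-group of order at least 16 two complete mappings differing by a 4-cycle. For large groups we use Hadamard's inequality, which also removes a solvability hypothesis and answers three of their questions.

## 1. Introduction

All groups are finite. For a map $f$ from a subset of a group $G$ into $G$, write $\tilde f(x)=xf(x)$. A permutation $f$ of $G$ is a *complete mapping* if $\tilde f$ is a permutation. It is an *orthomorphism* if $x\mapsto x^{-1}f(x)$ is a permutation.

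The orthomorphisms are exactly the maps $x\mapsto f(x^{-1})$ with $f$ complete. So the two kinds of map are equally numerous, and if one kind occurs in both parities, then so does the other. Let $P_{\rm comp}(G)$ and $P_{\rm orth}(G)$ be the subgroups of $\operatorname{Sym}(G)$ that they generate. For a field, these notions refer to the additive group. A group satisfies the *Hall–Paige condition* if its Sylow 2-subgroups are trivial or noncyclic.

### Results

**Theorem 1.** *A group $G$ has both even and odd complete mappings in each of the following cases:*

* *(a) $|G|$ is odd and $|G|>3$;*
* *(b) $G$ is a noncyclic 2-group and $|G|>8$;*
* *(c) $G$ is solvable, satisfies the Hall–Paige condition, and $|G|>24$.*

**Theorem 2.** *If $q\notin\{2,3,4,5,8\}$, then $P_{\rm comp}(\mathbb F_q)=P_{\rm orth}(\mathbb F_q)=\operatorname{Sym}(\mathbb F_q)$. The remaining cases are*

$$
\begin{array}{c|ccccc}
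q&2&3&4&5&8\\ \hline
P_{\rm comp}&1&\operatorname{Alt}(\mathbb F_3)&\operatorname{Alt}(\mathbb F_4)&\operatorname{AGL}_1(5)&\operatorname{AGL}_3(2)\\
P_{\rm orth}&1&\operatorname{Sym}(\mathbb F_3)&\operatorname{Alt}(\mathbb F_4)&\operatorname{AGL}_1(5)&\operatorname{AGL}_3(2)
\end{array}
$$

*In particular, both groups are primitive for $q\ge3$.*

**Theorem 3.** *Let $G$ have order $n\ge4000$ and at least $e^{-n/11}\,n!^2/n^n$ complete mappings. Then $G$ has complete mappings of both parities, and $P_{\rm comp}(G)=P_{\rm orth}(G)=\operatorname{Sym}(G)$.*

**Corollary 4.** *Every sufficiently large group $G$ satisfying the Hall–Paige condition has $P_{\rm comp}(G)=P_{\rm orth}(G)=\operatorname{Sym}(G)$. Moreover, as $|G|\to\infty$, each of the four values of $(\operatorname{sgn}f,\operatorname{sgn}\tilde f)$ is taken by a proportion $\frac14+o(1)$ of the complete mappings $f$ of such a group.*

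### Previous work

Theorems 1 and 2 are due to Bors and Wang [3, Theorems 1.1.6(1)–(3) and 1.1.2]. Parities of orthomorphisms of some abelian groups had been studied earlier by Drápal and Kepka [5].

Bors and Wang also proved that both generated groups contain $\operatorname{Alt}(G)$ if $G$ has at least $c\,|G/G'|\,n!^2/n^n$ complete mappings, where $0<c<e^{-1/2}$ and $n\ge\max\{280816,\,11\log(1/c)\}$ [3, Theorem 1.1.3]. These hypotheses give $c\ge e^{-n/11}$, so Theorem 3 contains that result. For large groups satisfying the Hall–Paige condition, they obtained $P_{\rm comp}(G)=\operatorname{Sym}(G)$. They obtained $P_{\rm orth}(G)=\operatorname{Sym}(G)$ when $G$ is also solvable [3, Theorem 1.1.6(4),(5)].

Later work concerns the extension of Theorem 1 to nonsolvable groups. Yu et al. reduced this to constructing suitable complete mappings of simple groups (see the account in [10, Section 1]). Wang, Yu and Feng [10] constructed complete mappings stabilizing a Sylow 2-subgroup in central quotients of special linear groups. I know of no earlier simplification of the proofs in [3].

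### What is new

The main contribution is the proofs, which use no result of [3].

* **Theorem 1.** The proof in [3] uses the classification of 2-groups with a cyclic maximal subgroup and treats five infinite families. It needs results on harmonious and R-sequenceable groups, a 41-case construction, and computer calculations at orders 16 and 32. The construction in Section 2 replaces all of this, including the four appendices of [3]. Part (a) no longer needs the Feit–Thompson theorem.
* **Theorem 2.** The proof in [3] uses a factorization theorem for linear maps, Stafford's classification of the overgroups of $\operatorname{AGL}_d(p)$, and computations for $q=5,8,9,11,16,32$. We construct a 3-cycle directly and treat the exceptions by hand.
* **Theorem 3 and Corollary 4.** Bochert's elementary bound replaces the Praeger–Saxl theorem. Hadamard's inequality replaces the Müyesser–Pokrovskiy theorem on harmonious groups. The conclusions are stronger than those in [3], and Corollary 4 answers Questions 5.3.1, 5.3.2 and 5.3.4 there.

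### Tools

Besides basic group theory, the three theorems use only these classical facts.

* **P. Hall.** A Sylow 2-subgroup of a solvable group has a complement.
* **Jordan** [4, Theorem 3.3A]. A primitive group containing a 3-cycle contains the alternating group.
* **Bochert** [4, Theorem 3.3B]. A primitive subgroup of $S_n$ not containing $A_n$ has index at least $\lceil n/2\rceil!$. We also use the observation behind this bound: if the supports of two permutations meet in exactly one point, their commutator is a 3-cycle.
* **Hadamard.** An $n\times n$ matrix with entries $\pm1$ has determinant at most $n^{n/2}$ in absolute value.

Corollary 4 includes the existence of complete mappings in large groups. There, and only there, we use the same counting theorem as [3]. Eberhard, Manners and Mrazović [6, Theorem 1.2] proved that a group of order $n$ satisfying the Hall–Paige condition has

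$$
(e^{-1/2}+o(1))\,|G/G'|\,n!^2/n^n \tag{1}
$$

complete mappings.

## 2. One construction for all noncyclic 2-groups

Let $N$ be a subgroup of index 2 in a group $M$. Call two maps $\lambda,\mu:N\to M$ *complementary* if

$$
M=\lambda(N)\sqcup\mu(N)=\tilde\lambda(N)\sqcup\tilde\mu(N).
$$

Unlike complete mappings, complementary maps exist for cyclic 2-groups too. This allows an induction with no exceptional families.

**Lemma 5.** *Let $N$ have index 2 in a 2-group $M$. Then there are complementary maps $\lambda,\mu:N\to M$. If $|N|\ge4$, they can be chosen so that $\lambda\circ\gamma$ and $\mu$ are also complementary, for some 4-cycle $\gamma\in\operatorname{Sym}(N)$.*

*Proof.* Fix $t\in M\setminus N$ and use induction on $|N|$. If $N=1$, put $\lambda(1)=1$ and $\mu(1)=t$.

If $|N|=4$, then $N$ is abelian, and we can write

$$
N=\{1,z,s,sz\}=\{1,z,s^{-1},s^{-1}z\},\qquad z^2=1.
$$

Define $\lambda$, $\lambda'$ and $\mu$ by the following tables.

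$$
\begin{array}{c|cccc}
x&1&z&s&sz\\ \hline
\lambda(x)&1&st&t&z\\
x\lambda(x)&1&szt&st&s\\ \hline
\lambda'(x)&st&z&1&t\\
x\lambda'(x)&st&1&s&szt
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
x&1&z&s^{-1}&s^{-1}z\\ \hline
\mu(x)&sz&zt&szt&s\\
x\mu(x)&sz&t&zt&z
\end{array}
$$

Both $\lambda$ and $\lambda'$ are complementary to $\mu$. Also $\lambda'=\lambda\circ\gamma$ for the 4-cycle $\gamma=(1,\ z,\ sz,\ s)$.

In all other cases, choose a subgroup $K$ of index 2 in $N$ and an element $s\in N\setminus K$. Take the maps $\lambda,\mu:K\to N$ given by induction, and extend them to $N=K\sqcup sK$ by

$$
\lambda(sx)=\lambda(x)t,\qquad \mu(sx)=\mu(x)t\qquad(x\in K).
$$

The new values of $\lambda$ and $\mu$ together list $Nt$. The new values of $\tilde\lambda$ and $\tilde\mu$ are $s\tilde\lambda(x)t$ and $s\tilde\mu(x)t$, which together list $sNt=Nt$. So the extended maps are complementary.

If $|N|\ge8$, induction also supplies a 4-cycle $\gamma$ on $K$. Extend it by the identity on $sK$. It leaves the new values unchanged, so it still has the required property. ∎

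**Proposition 6.** *Every noncyclic 2-group $G$ has a complete mapping. If $|G|\ge16$, it has complete mappings $f$ and $f\circ\gamma$, where $\gamma$ is a 4-cycle.*

*Proof.* The Frattini quotient of $G$ is noncyclic, so $G$ has a normal subgroup $N$ with $G/N\cong C_2\times C_2$. Write its cosets as $N,aN,bN,abN$, and let $M$ be the subgroup $N\cup abN$. Then

$$
G=M\sqcup aM=M\sqcup bM.
$$

Take $\lambda,\mu:N\to M$ from Lemma 5. Define $f$ by the following table, in which $x$ runs over $N$.

$$
\begin{array}{c|cccc}
g&x&bx&xa^{-1}&bxa^{-1}\\ \hline
f(g)&\lambda(x)&\mu(x)&a\mu(x)&a\lambda(x)\\
gf(g)&\tilde\lambda(x)&b\tilde\mu(x)&\tilde\mu(x)&b\tilde\lambda(x)
\end{array}
$$

The first row lists the four cosets of $N$. The second lists $M\sqcup aM$, and the third lists $M\sqcup bM$. Hence $f$ is complete.

If $|G|\ge16$, then $|N|\ge4$. Replace $\lambda$ by $\lambda\circ\gamma$ in the column $g=x$ only. Since $\lambda\circ\gamma$ is also complementary to $\mu$, the same verification shows that $f\circ\gamma$ is complete. ∎

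The existence assertion in Proposition 6 is due to Hall and Paige [8]. The four-part layout is in the spirit of their Lemma 1. The doubling step in Lemma 5 was suggested by the lifting of complete mappings through central involutions, due to Evans and Wilcox (see [11]).

## 3. Proof of Theorem 1

Part (b) follows from Proposition 6, because a 4-cycle is odd.

For the other parts we use an observation also made in [3]. Suppose that a complete mapping $f$ of $G$ preserves a subgroup $A$. Then so does $\tilde f$, and we may replace $f|_A$ by any complete mapping of $A$. So if $A$ has complete mappings of both parities, then so does $G$.

**(a)** In a group of odd order, squaring is bijective. Thus the identity is an even complete mapping, and it preserves every subgroup. Since $|G|>3$, there is a subgroup $A$ whose order is 9 or a prime $p\ge5$. It suffices to find an odd complete mapping of $A$.

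If $A\cong(\mathbb F_q,+)$ with $q\in\{p,9\}$, take multiplication by a primitive element. This is a $(q-1)$-cycle, and it is complete because the multiplier is not $-1$. If $A\cong\mathbb Z/9$, take the odd permutation $f=(0\,1\,3\,6\,8)(2\,4\,7\,5)$, as in [3]. The values of $x+f(x)$ for $x=0,\dots,8$ are $1,4,6,0,2,7,5,3,8$, so $f$ is complete.

**(c)** Let $S$ be a Sylow 2-subgroup and $H$ a complement. Both have complete mappings, by Proposition 6 or because their order is odd. Since $|G|>24$, we have $|S|>8$ or $|H|>3$. By (a) and (b), one of the two subgroups has complete mappings of both parities. Call it $A$, and call the other $B$. Then $G=AB$ and $A\cap B=1$.

It remains to find a complete mapping of $G$ preserving $A$. We give a direct version of a construction of Hall and Paige [8, Theorem 1]. Take complete mappings $\alpha$ of $A$ and $\beta$ of $B$. After multiplying $\beta$ on the right by a constant, we may assume $\beta(1)=1$.

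The map $g\mapsto(gB,gA)$ is injective. By counting, each left coset of $B$ therefore meets each left coset of $A$ in exactly one point. For $a\in A$ and $b\in B$, define

$$
f(ab)=b^{-1}g,\qquad\text{where }\{g\}=\alpha(a)B\cap\tilde\beta(b)A.
$$

The element $g$ determines both $a$ and $b$. Now $f(ab)\in\beta(b)A$ determines $b$, hence $g$, hence $a$. Likewise $\tilde f(ab)=ag\in\tilde\alpha(a)B$ determines $a$, hence $g$, hence $b$. So $f$ is complete. Taking $b=1$ gives $f|_A=\alpha$. ∎

## 4. Proof of Theorem 2

The map $x\mapsto ax+b$ is complete exactly when $a\ne0,-1$. It is an orthomorphism exactly when $a\ne0,1$. For $q\le3$ every permutation has this form, which settles those two cases.

Let $q\ge4$. Each of the two generated groups contains all translations and more than half of the maps $x\mapsto ax$ with $a\ne0$. So each contains $\operatorname{AGL}_1(q)$. In particular, each contains $x\mapsto-x$, and hence the two groups are equal. Call this group $P$. It is 2-transitive, and therefore primitive.

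### The general case

Let $q\ge7$ and $q\ne8$. Then $P$ contains an odd permutation: multiplication by a primitive element if $q$ is odd, and the 4-cycle of Proposition 6 if $q$ is even. By Jordan's theorem it suffices to find a 3-cycle in $P$. For odd $q$ we use the familiar device of maps that are linear on multiplicative cosets [7, 9].

**Case 1: $q\not\equiv3\pmod4$.** We first show that $P$ contains a 4-cycle. For even $q$ we have just seen this. For $q\equiv1\pmod4$, choose $i$ with $i^2=-1$, and put

$$
H=\{\pm1,\pm i\},\qquad a=-1/(1+i).
$$

Then $1+a=-ia$ and $1+ia=-a$. Change the complete mapping $f(x)=ax$ to $iax$ on $H$ only. This changes neither $f(H)=aH$ nor $\tilde f(H)=aH$. The new map is therefore complete, and it differs from $f$ by a 4-cycle.

Conjugating by a translation, we obtain a 4-cycle $\gamma\in P$ with support $\{0\}\sqcup U$, where $|U|=3$. There are at most 7 ratios of elements of $U$, and $q-1\ge8$. So some $c\ne0$ satisfies $cU\cap U=\emptyset$. The supports of $\gamma$ and of its conjugate by $x\mapsto cx$ meet only in $0$, so their commutator is a 3-cycle.

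**Case 2: $q\equiv3\pmod4$.** Here $-1$ is a nonsquare. Like every element of a finite field, it is a sum of two squares. So $1+u+v=0$ for some nonzero squares $u,v$. Put

$$
f(x)=\begin{cases}ux&\text{if $x$ is a square or }0,\\ (v/u)x&\text{otherwise.}\end{cases}
$$

Then $\tilde f(x)$ equals $-vx$ in the first case and $-x/u$ in the second. Thus $f$ permutes the nonzero squares and permutes the nonsquares, while $\tilde f$ interchanges these two sets bijectively. So $f$ is complete.

Change $f$ at the three distinct points $0,1,-u$ as follows.

$$
\begin{array}{c|ccc}
x&0&1&-u\\ \hline
f(x)&0&u&-v\\
x+f(x)&0&-v&1\\ \hline
f'(x)&-v&0&u\\
x+f'(x)&-v&1&0
\end{array}
$$

The new map $f'$ is complete, and $f^{-1}\circ f'$ is a 3-cycle.

### The cases $q=4,5,8$

Let $f$ be any complete mapping.

**$q=4$.** Since $x+f(x)$ vanishes exactly once, $f$ has exactly one fixed point. So $f$ is a 3-cycle. Hence $P\le\operatorname{Alt}(\mathbb F_4)=\operatorname{AGL}_1(4)\le P$.

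**$q=5$.** We use a power-sum argument as in [9]. Write $f(x)=\sum_{j=0}^4c_jx^j$. Summing over $x\in\mathbb F_5$ gives

$$
-c_4=\sum f(x)=0,\qquad
-2c_3=2\sum xf(x)=\sum\bigl(\tilde f(x)^2-f(x)^2-x^2\bigr)=0.
$$

A quadratic polynomial does not permute $\mathbb F_5$, so $f$ is affine. Hence $P=\operatorname{AGL}_1(5)$.

**$q=8$.** Let $W=W_0$ be any additive subgroup of order 4, and let $W_1$ be its other coset. The elements of each coset sum to zero. We claim that $\sum_{x\in W}f(x)=0$.

For $i,j\in\{0,1\}$, put $X_{ij}=W_i\cap f^{-1}(W_j)$. The union of any two of these four sets is the preimage of a coset of $W$ under $\mathrm{id}$, $f$ or $\tilde f$, and so has size 4. Thus every $X_{ij}$ has size 2.

Because cosets sum to zero, the sum $u_i$ of $X_{ij}$ depends only on $i$, and the sum $v_j$ of $f(X_{ij})$ depends only on $j$. Each of $u_i$, $v_j$ and $u_i+v_j$ is a sum of two distinct elements of one coset, so it lies in $W\setminus\{0\}$. Since $\tilde f(X_{00}\cup X_{11})=W$, we also have

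$$
u_0+u_1=v_0+v_1.
$$

If this common value were nonzero, then $u_0,u_1,v_0,v_1$ would be four distinct nonzero elements of $W$, which is impossible. So $\sum_{x\in W}f(x)=v_0+v_1=0$, as claimed.

It follows that $f(0)+f(x)+f(y)+f(x+y)=0$ for all $x,y$. Thus $f$ is $\mathbb F_2$-affine, and $P\le\operatorname{AGL}_3(2)$. Conversely, the linear complete mappings are closed under conjugation in the simple group $\operatorname{GL}_3(2)$, and they include a nonidentity element. So they generate it. As $P$ also contains the translations, $P=\operatorname{AGL}_3(2)$. ∎

## 5. Large groups

The signed count of transversals of a Latin square is a coefficient of a determinant. Best and Wanless [2] used this, for the same three signs as below, to prove congruences. We bound the coefficient instead, as Alpoge [1] did for the signed count of Latin squares themselves.

**Lemma 7.** *For a group $G$ of order $n$, each of the sums*

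$$
\sum_f\operatorname{sgn}f,\qquad \sum_f\operatorname{sgn}\tilde f,\qquad \sum_f\operatorname{sgn}f\,\operatorname{sgn}\tilde f
$$

*over all complete mappings has absolute value at most $n^{n/2}$.*

*Proof.* Choose independent uniform signs $\varepsilon(g)=\pm1$ for $g\in G$. Then

$$
\mathbb E\Bigl[\det\bigl(\varepsilon(xy)\bigr)_{x,y}\prod_g\varepsilon(g)\Bigr]
=\sum_{f\in\operatorname{Sym}(G)}\operatorname{sgn}f\cdot
\mathbb E\Bigl[\prod_x\varepsilon(xf(x))\prod_g\varepsilon(g)\Bigr].
$$

The expectation on the right is 1 if every $g$ occurs an odd number of times among the $n$ products $xf(x)$, and is 0 otherwise. This condition says exactly that $f$ is complete. So the right side is the first sum, and Hadamard's inequality bounds the left side.

For the other two sums, use the matrices $(\varepsilon(x^{-1}y))_{x,y}$ and $(\varepsilon(yx^{-1}))_{x,y}$. The surviving permutations are then $\tilde f$ and $\tilde f\circ f^{-1}$, respectively, one for each complete mapping $f$. ∎

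**Proof of Theorem 3.** Let $T$ be the number of complete mappings. Since $n!>(n/e)^n$ and $n\ge4000$,

$$
T>e^{-12n/11}\,n!>(n/e^3)^n>n^{n/2}. \tag{2}
$$

By Lemma 7, complete mappings occur in both parities, and hence so do orthomorphisms. Let $P$ be either generated group. It remains to show that $P\ge\operatorname{Alt}(G)$. By (2), its index $I$ in $\operatorname{Sym}(G)$ satisfies

$$
\tfrac1n\log I<\tfrac{12}{11}. \tag{3}
$$

If $f$ is one of the defining generators of $P$, then so is $x\mapsto f(x)g$ for every $g\in G$. Thus $P$ contains the right translations and is transitive. Suppose that it preserves a partition into $m$ blocks of size $k$, where $2\le m\le n/2$.

If $m=2$, invariance under right translations shows that the blocks are the cosets of a subgroup of index 2. Any $f\in P$ fixes or swaps these cosets. Then each of $x\mapsto xf(x)$ and $x\mapsto x^{-1}f(x)$ takes values in a single coset, which is impossible for a defining generator.

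If $m\ge3$, the standard bounds $k!\le ek(k/e)^k$ and $m!\le m^m$ give

$$
I\ge\frac{n!}{k!^m\,m!}\ge\frac{m^n}{(en)^m},
\qquad\text{so}\qquad
\frac{\log I}{n}\ge\log m-\frac mn\log(en).
$$

The last expression is concave in $m$, so its minimum on $[3,n/2]$ is at an endpoint. For $n\ge4000$ we have $\log(en)/n<0.0024$. The value at $m=3$ therefore exceeds $1.0986-0.0072>12/11$. The value at $m=n/2$ is $\frac12\log(n/(4e))>2$. This contradicts (3).

So $P$ is primitive. If it did not contain $\operatorname{Alt}(G)$, Bochert's bound would give

$$
I\ge\lceil n/2\rceil!\ge\bigl(n/(2e)\bigr)^{n/2}>e^{2n},
$$

again contradicting (3). ∎

**Proof of Corollary 4.** By (1), Theorem 3 applies to every sufficiently large group satisfying the Hall–Paige condition. For $\sigma,\tau\in\{\pm1\}$, the number of complete mappings with $(\operatorname{sgn}f,\operatorname{sgn}\tilde f)=(\sigma,\tau)$ is

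$$
\frac14\sum_f(1+\sigma\operatorname{sgn}f)(1+\tau\operatorname{sgn}\tilde f).
$$

By Lemma 7 this differs from $T/4$ by at most $\frac34n^{n/2}$. That error is $o(T)$, since $T>(n/e^3)^n$ by (2). ∎
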